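\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cY{{\mathcal Y}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\wh{\widehat}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Klt foliated pairs with nef anticanonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

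\begin{document}

\begin{abstract}
Consider a foliated pair $(\cF,\Delta)$ on a normal compact K\"ahler variety, with $-(K_\cF+\Delta)$ nef. We show that it is klt if and only if a finite quasi-\'etale cover carries a locally constant fibration in rationally connected klt pairs, under which $\cF$ is the pullback of a canonical foliation with numerically trivial canonical class. Nothing beyond normality is assumed on the singularities of the variety. This extends a theorem of Ou about foliations on projective manifolds which are regular or have a compact leaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective manifold with nef anticanonical class is built out of a rationally connected manifold and a Calabi--Yau manifold. Indeed, by \cite{Cao19} and \cite{CH19}, its maximal rationally connected fibration can be chosen locally constant, over a base with trivial first Chern class. Up to a quasi-\'etale cover, the same description holds for projective klt pairs (\cite{CCM21}, \cite{MW25}). It was recently extended to generalized klt pairs on compact K\"ahler varieties in \cite{MWWZ} (see also \cite{FW26}).

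One may ask for the same reduction when the tangent sheaf is replaced by a foliation $\cF$. The role of Calabi--Yau varieties is then played by the foliations with canonical singularities and numerically trivial canonical class, studied in \cite{LPT18} and \cite{Dru21}. Druel investigated foliations with $-K_\cF$ nef in \cite{Dru17}, and obtained the reduction for regular foliations with $-K_\cF$ semipositive in \cite{Dru19}. Confirming a conjecture of Cao and H\"oring, Ou proved the following in \cite[Theorem 1.1]{Ou21}. On a projective manifold, a foliation with nef anticanonical class which is regular, or has a compact leaf, is the pullback of a foliation with numerically trivial canonical class under a locally trivial fibration with rationally connected fibers.

These hypotheses leave out singular varieties, boundary divisors, and also the singular foliations of \cite{LPT18}. In this paper we determine exactly when such a structure theorem holds, on an arbitrary normal compact K\"ahler variety.

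A \emph{foliated pair} $(\cF,\Delta)$ consists of a foliation and an effective $\QQ$-divisor such that $K_\cF+\Delta$ is $\QQ$-Cartier. Conventions on singularities vary in the literature. Here the pair is called \emph{klt} if invariant divisors over $X$ have discrepancy $\geqslant 0$ and all other divisors have discrepancy $>-1$. A \emph{rational quotient} of $\cF$ is a dominant meromorphic map $X\dashrightarrow Y$ to a compact K\"ahler manifold, whose general fibers are rationally connected and tangent to $\cF$, with $\dim Y$ as small as possible. A fibration $(X,\Delta)\to V$ is \emph{locally constant} with fiber $(F,\Delta_F)$ if it is the bundle associated with a representation $\pi_1(V)\to\Aut(F,\Delta_F)$.

\begin{thm}\label{thm:main}
Let $(\cF,\Delta)$ be a foliated pair on a normal compact K\"ahler variety $X$ such that $-(K_\cF+\Delta)$ is nef, and let $X\dashrightarrow Y$ be a rational quotient of $\cF$. The following conditions are equivalent.
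\begin{enumerate}
\item The pair $(\cF,\Delta)$ is klt.
\item We have $a(E,\cF,\Delta)>-1$ for every prime divisor $E$ over $X$ which dominates $Y$.
\item There are a finite quasi-\'etale Galois cover $q\colon X'\to X$, a locally constant fibration $g\colon (X',q^*\Delta)\to V$ onto a normal compact K\"ahler variety, and a foliation $\cG$ on $V$ with
\[q^{-1}\cF=g^{-1}\cG.\]
The fiber of $g$ is a rationally connected projective klt pair, $\cG$ has canonical singularities, and $K_\cG\equiv0$.
\end{enumerate}
When $X$ is smooth, one can take $X'=X$ in (3).
\end{thm}

The statement (3) fails for log canonical foliations, and the cover cannot be omitted on singular varieties (see Example \ref{ex:sharp}). Since regular foliations are canonical, Ou's theorem is a special case of the next corollary, combined with the last sentence of Theorem \ref{thm:main}.

\begin{cor}\label{cor:cases}
Let $\cF$ be a foliation on a normal compact K\"ahler variety $X$ such that $-K_\cF$ is $\QQ$-Cartier and nef. Then the conditions of Theorem \ref{thm:main} hold for $(\cF,0)$ in each of the following cases.
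\begin{enumerate}
\item $\cF$ has canonical singularities.
\item $\cF$ has a compact leaf.
\item $X$ is klt and $\cF$ is weakly regular in the sense of \cite{Dru21}.
\end{enumerate}
\end{cor}

Part of the structure is visible without passing to a cover.

\begin{cor}\label{cor:splitting}
Under the conditions of Theorem \ref{thm:main}, the foliation $\cH$ defined by the rational quotient is induced by an equidimensional holomorphic fibration on $X$, and $T_X=\cH\oplus\cK$ for some foliation $\cK$.
\end{cor}

The main implication of Theorem \ref{thm:main} comes from the following statement, in which nefness is only required on a resolution and nothing is assumed to be $\QQ$-Cartier. For $\cF=T_X$, its hypotheses hold for the generalized klt pairs of Calabi--Yau type of \cite[Theorem 1.1]{MWWZ}.

\begin{thm}\label{thm:key}
Let $\cF$ be a foliation on a normal compact K\"ahler variety $X$, with a rational quotient $X\dashrightarrow Y$. Let $\pi\colon\Gamma\to X$ be a resolution, $\cF_\Gamma=\pi^{-1}\cF$, and $\Delta_\Gamma$ an $\RR$-divisor on $\Gamma$. Assume that $\Delta=\pi_*\Delta_\Gamma$ is effective, that $-(K_{\cF_\Gamma}+\Delta_\Gamma)$ is nef, and that $a(E,\cF_\Gamma,\Delta_\Gamma)>-1$ for every prime divisor $E$ over $\Gamma$ which dominates $Y$.

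Then there are a finite quasi-\'etale Galois cover $q\colon X'\to X$ with group $G$, and a locally constant fibration $g\colon(X',q^*\Delta)\to V$ onto a normal compact K\"ahler variety, with rationally connected projective fibers, such that the following properties hold.
\begin{enumerate}
\item The group $G$ preserves $g$ and its horizontal foliation, and $X\to V/G$ is bimeromorphic to $X\dashrightarrow Y$.
\item We have $q^{-1}\cF=g^{-1}\cG$ for a foliation $\cG$ on $V$. For every resolution $\tau$ of $V$, the class $K_{\tau^{-1}\cG}$ is numerically equivalent to an effective $\tau$-exceptional $\RR$-divisor.
\end{enumerate}
\end{thm}

As in \cite{Cao19}, \cite{CH19}, \cite{CCM21} and \cite{Ou21}, local constancy is deduced from the flatness of direct images. The difference is that we stay on the equidimensional family of leaves of $\cH$. There the hypotheses bound a leafwise volume form from below along \emph{every} vertical divisor, including those which are contracted in $X$. The direct images are therefore flat on the whole of a compact orbifold base, and they never have to be transported to $X$. This is why the singularities of $X$ play no role, and why no minimal model program is needed.

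Section \ref{sec:fol} contains the material on foliations, and Section \ref{sec:flat} the material on flat bundles over orbifolds. In Section \ref{sec:leaves} we study the family of leaves of the rational quotient. In Section \ref{sec:direct} we show that it becomes locally constant over an orbifold. The theorems are proved in Section \ref{sec:proofs}.

\section{Foliations}\label{sec:fol}

Varieties are irreducible reduced complex spaces. An open subset is \emph{big} if its complement is analytic of codimension at least two. A \emph{resolution} of a compact K\"ahler variety is a bimeromorphic morphism from a compact K\"ahler manifold. A $\QQ$-line bundle is nef, or numerically trivial, if its pullback to a resolution is. A singular metric $e^{-\psi}$ on a line bundle has \emph{weight} $\psi$ and curvature $dd^c\psi$, normalized so as to represent $c_1$.

We freely use Hironaka's resolution and flattening theorems, and the fact that finite pullbacks of K\"ahler classes are K\"ahler. We also use the theorem of Grauert and Remmert: a plurisubharmonic (psh) function on a big open subset of a normal variety extends to a psh function, and in particular is locally bounded above.

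Our terminology for foliations is that of \cite[Section 2]{Ou21}. In particular, leaves are contained in the locus where $X$ is smooth and $\cF$ is a subbundle of $T_X$. We regard $K_\cF$ as the reflexive sheaf $(\det\cF)^*$, written additively. If $\pi\colon\Gamma\to X$ is a proper bimeromorphic morphism from a normal variety, the discrepancies of a pair are defined by
\[K_{\pi^{-1}\cF}=\pi^*(K_\cF+\Delta)+\sum_E a(E,\cF,\Delta)E .\]
The foliation $\cF$ is \emph{canonical} if $K_\cF$ is $\QQ$-Cartier and $a(E,\cF,0)\geqslant0$ for all $E$. Regular foliations are canonical, since a local generator of $K_\cF$ is then the restriction of a holomorphic form.

Set $\epsilon(E)=0$ if $E$ is invariant, and $\epsilon(E)=1$ otherwise. If $q$ is a finite quasi-\'etale cover, and if $E'$ lies over $E$ with ramification index $i$, then the Hurwitz formula for foliations \cite[Lemma 3.4]{Dru21} gives
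\begin{equation}\label{eq:hurwitz}
a(E',q^{-1}\cF,q^*\Delta)+\epsilon(E)=i\,\big(a(E,\cF,\Delta)+\epsilon(E)\big).
\end{equation}

Let $\varphi\colon\Gamma\to Y$ be a dominant morphism of complex manifolds, $\cH=\ker d\varphi$, and $\cG$ a foliation on $Y$. Then
\begin{equation}\label{eq:canonical}
K_{\varphi^{-1}\cG}=K_\cH+\varphi^*K_\cG+R,
\end{equation}
where $R$ is the divisor of the determinant of $d\varphi\colon\varphi^{-1}\cG/\cH\dashrightarrow\varphi^*\cG$. This map is holomorphic over the regular locus of $\cG$. Hence $R$ has nonnegative coefficient along every prime divisor whose image in $Y$ has codimension at most one. Moreover $R=0$ where $\varphi$ is smooth.

The next theorem is due to Campana and P\u aun \cite{CP19} in the projective case. The K\"ahler case rests on Ou's algebraicity criterion \cite{Ou25} and on the work of Cao and P\u aun \cite{CaP25}.

\begin{thm}\label{thm:uniruled}
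Let $\cG$ be a foliation on a compact K\"ahler manifold. If $K_\cG$ is not pseudoeffective, then $\cG$ contains a nonzero foliation induced by a meromorphic map with rationally connected general fibers.
\end{thm}

Indeed, $K_\cG\cdot\alpha<0$ for some movable class $\alpha$. The maximal destabilizing subsheaf of $\cG$ is then a foliation with $\mu_{\alpha,\min}>0$. By \cite[Corollary 1.5]{CaP25}, such a foliation is algebraic with rationally connected leaves.

\begin{lemma}\label{lem:psef}
Let $X\dashrightarrow Y$ be a rational quotient of $\cF$. Then $\cF$ is the pullback of a foliation $\cG$ on $Y$. If $Y'\dashrightarrow Y$ is a dominant generically finite map from a compact K\"ahler manifold, then the pullback $\cG'$ of $\cG$ has pseudoeffective canonical class.
\end{lemma}

\begin{proof}
The foliation descends because the general fibers are connected and tangent to it, as in \cite[Lemma 6.7]{AD13}. Suppose first that $Y'\dashrightarrow Y$ is bimeromorphic. If $K_{\cG'}$ were not pseudoeffective, we could compose with the map given by Theorem \ref{thm:uniruled}. The general fibers of the composition carry no holomorphic $2$-form, so they are projective, and they are rationally connected by \cite{GHS03}. This contradicts the minimality of $\dim Y$.

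In general, by flattening, we replace $Y$ by a higher model such that no divisor of $Y'$ is contracted in $Y$. We apply \eqref{eq:canonical} to a resolution of $Y'\dashrightarrow Y$ and push forward to $Y'$.
\end{proof}

By flattening again, we may choose $Y$ such that the graph of $X\dashrightarrow Y$ is equidimensional over $Y$. We call the normalization $U$ of this graph a \emph{family of leaves} of the rational quotient. It comes with a bimeromorphic morphism $e\colon U\to X$ and an equidimensional fibration $f\colon U\to Y$, and $(e,f)\colon U\to X\times Y$ is finite. In particular $U$ is K\"ahler.

The following lemma is the easy direction of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:converse}
Let $g\colon(X,\Delta)\to V$ be a locally constant fibration of normal compact varieties whose fiber $(F,\Delta_F)$ is klt. If $\cG$ is a canonical foliation on $V$, then $(g^{-1}\cG,\Delta)$ is klt.
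\end{lemma}

\begin{proof}
Let $E$ be a prime divisor over $X$. Choose a smooth modification $Y\to V$ on which the center of $E$ has codimension at most one, and a log resolution $\widetilde F$ of $(F,\Delta_F)$. Locally over $V$, we realize $E$ on a smooth modification $\Gamma$ of $Y\times\widetilde F$. Let $\cH$ be the foliation induced by $\Gamma\to Y$.

In suitable coordinates on $\widetilde F$, a generator of $K_F+\Delta_F$ pulls back to a unit times $\prod z_i^{-b_i}\,dz$, where $dz=dz_1\wedge\dots\wedge dz_r$ and $b_i\leqslant b$ for some $b\in[0,1)$. Since $\cG$ is canonical, \eqref{eq:canonical} yields
\begin{align*}
a(E,g^{-1}\cG,\Delta)&\geqslant\ord_E(dz|_\cH)-\sum b_i\ord_Ez_i\\
&\geqslant(1-b)\ord_E(dz|_\cH)+b\,\ord_E\Big(\frac{dz}{z_1\cdots z_r}\Big|_\cH\Big).
\end{align*}
The form $dz$ is holomorphic. The logarithmic form has at most a simple pole along $E$, and its restriction to $\cH$ has no pole if $\cH$ is tangent to $E$. Thus the discrepancy is at least $-b\,\epsilon(E)$.
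\end{proof}

\section{Numerically flat vector bundles on K\"ahler orbifolds}\label{sec:flat}

Let $(\cY,\omega)$ be a connected compact K\"ahler orbifold. Sheaves, forms and metrics on $\cY$ are given equivariantly on the smooth charts. We call a vector bundle \emph{numerically flat} if it has a filtration by subbundles with unitary flat quotients. On manifolds this is the usual notion by \cite[Theorem 1.18]{DPS94}, and such bundles are nef.

Let $\cE$ be a reflexive sheaf and $\gamma$ a smooth closed real $(1,1)$-form. A singular Hermitian metric on $\cE$, with dual metric $h$, has curvature $\succeq\gamma$ if $\log|\xi|_h^2$ is quasi-psh with $dd^c\log|\xi|^2_h\geqslant\gamma$ for every nonzero local section $\xi$ of $\cE^*$. In this case torsion-free quotients of $\cE$ have curvature $\succeq\gamma$, and $\det\cE$ has curvature $\geqslant(\operatorname{rk}\cE)\gamma$ (see \cite{Rau15}, \cite{PT18}). We write $\cE\succeq\gamma$ if, for every $\varepsilon>0$, there is a metric with curvature $\succeq\gamma-\varepsilon\omega$.

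The criterion below is known on manifolds \cite{Wu20}, for orbifold vector bundles \cite{Wu23}, and on klt spaces \cite{CDM26}. We need it for reflexive sheaves on orbifolds with isotropy in codimension one, so we include a proof. The use of multiplier ideals of a limit metric to produce a subsheaf also appears in \cite{CDM26}.

\begin{thm}\label{thm:flat}
If $\cE$ is reflexive, $\cE\succeq0$ and $c_1(\cE)=0$, then $\cE$ is a numerically flat vector bundle.
\end{thm}

\begin{proof}
Let $h_\varepsilon$ be the metrics on $\cE^*$ given by the assumption. Cover $\cY$ by finitely many charts $W_j\Subset W'_j$, with generators $\xi_{j,i}$ of $\cE^*$ on $W'_j$. We rescale so that $\max_{j,i}\sup_{W_j}|\xi_{j,i}|_{h_\varepsilon}=1$. The norms of any local section of $\cE^*$ are then locally bounded, uniformly in $\varepsilon$. By compactness of psh functions and polarization, a sequence $h_\varepsilon$ with $\varepsilon\to0$ converges almost everywhere to a semipositive Hermitian form $h$, and every $\log|\xi|_h$ is psh or $\equiv-\infty$. The mean value inequality shows that $h\neq0$.

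We claim that the kernel of $h$ is given by a coherent subsheaf. Let $\xi_1,\dots,\xi_l$ generate $\cE^*$ on a chart $W$. The function
\[\Psi(y,a)=l\log\Big|\sum a_i\xi_i(y)\Big|^2_h\]
is psh on $W\times\CC^l$. Indeed, if we convolve the matrix of $h$ in $y$ and add a small multiple of the identity, we get smooth Griffiths seminegative metrics decreasing to it. Let $Z$ be the zero set of the multiplier ideal of $\Psi$. This is an analytic cone over $W$. By the theorems of Fubini and Ohsawa--Takegoshi, for almost every $y$ the fiber $Z_y$ is the non-integrability locus of $e^{-\Psi(y,\cdot)}$. This locus is the linear subspace on which $\Psi(y,\cdot)=-\infty$. The fiberwise linear forms vanishing on $Z$ form a coherent subsheaf of $\cE|_W\subseteq\cO_W^l$. The saturations of these subsheaves glue to a nonzero subsheaf $\cS\subseteq\cE$, which is the annihilator of $\ker h$ almost everywhere.

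Thus $h$ induces a metric on $\cS$ with curvature $\succeq0$. Set $\cQ=(\cE/\cS)^{**}$, so that $\cQ\succeq0$. The classes $c_1(\cS)$ and $c_1(\cQ)$ are pseudoeffective with sum zero, so both vanish, and the metric on $\det\cS$ is flat. By \cite[Theorem 1.6]{Rau15}, the curvature of $\cS$ on its locally free locus is then a Griffiths semipositive current with measure coefficients. Its trace is zero, so it vanishes, and $\cS$ is unitary flat there (compare \cite[Theorem 5.2]{CaP17}). Local systems extend across codimension two in the charts, and $\cS$ is reflexive. Hence $\cS$ is a unitary flat bundle. By induction on the rank, $\cQ$ is a numerically flat bundle, say of rank $s$.

Let $\xi$ be the section of $(\bigwedge^s\cE^*)^{**}\otimes\det\cQ$ defined by $\cQ^*\subseteq\cE^*$. With a flat metric on $\det\cQ$, we have $dd^c\log|\xi|^2_{h_\varepsilon}\geqslant-s\varepsilon\omega$. So the Lelong numbers of this function are $O(\varepsilon)$. Since $h_\varepsilon$ is locally bounded, $\xi$ cannot vanish on the locally free locus of $\cE$ (this is the argument of \cite[Proposition 1.16]{DPS94}). Therefore $0\to\cS\to\cE\to\cQ\to0$ is an exact sequence of bundles outside an analytic set $Z'$ of codimension at least three. On a small Stein chart $W$ we have $H^1(W\setminus Z',\cO)=0$ by Scheja's theorem. The sequence thus splits on $W\setminus Z'$, and on $W$ by reflexivity.
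\end{proof}

We say that a flat bundle is \emph{admissible} if it has a filtration by flat subbundles with unitary quotients, together with a splitting of this filtration whose projectors have antiholomorphic coefficients in flat frames. This makes sense on orbifolds and on normal varieties alike. It is preserved by duals, tensor products and holomorphic pullbacks. The next lemma is a form of Simpson's theorem \cite[Section 3]{Sim92}; see also \cite{Den21} and \cite[Section 3]{Ou21}.

\begin{lemma}\label{lem:admissible}
Every numerically flat bundle on $\cY$ underlies an admissible flat bundle. Every holomorphic morphism between admissible flat bundles on $\cY$ is parallel.
\end{lemma}

\begin{proof}
Split the filtration smoothly, and let $D=D'+D''$ be the unitary flat connection of the graded bundle. The holomorphic structure is $D''+\sum_{j\geqslant1}\eta_j$, where $\eta_j$ is a $(0,1)$-form lowering the degree by $j$, and $D''\eta_j=-\sum_{a+b=j}\eta_a\wedge\eta_b$.

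Suppose that $D'\eta_a=0$ for $a<j$. Then $D'\eta_j$ is $D''$-closed. By the $\partial\bar\partial$-lemma with unitary coefficients, $D'\eta_j=D'D''u$ with $u$ of degree $-j$. Conjugating by $1-u$ replaces $\eta_j$ by $\eta_j-D''u$ and keeps the $\eta_a$ with $a<j$. We may therefore assume that $\eta=\sum\eta_j$ is $D'$-closed. Then $\nabla=D+\eta$ is flat. Its $(1,0)$-part $D'$ annihilates the projectors, which means that $\nabla$ is admissible. Conversely, every admissible connection has this form.

For the second assertion, it suffices to consider a holomorphic section $s=\sum s_i$ of an admissible bundle. We have $D''s_i=-\sum_j\eta_js_{i+j}$. If $D's_l=0$ for all $l>i$, then $D'D''s_i=0$, and the K\"ahler identities give $D's_i=0$. By descending induction $D's=0$, so $\nabla s=0$.
\end{proof}

\section{The family of rationally connected leaves}\label{sec:leaves}

In this section and the next, we work under the assumptions of Theorem \ref{thm:key}. We choose a family of leaves $f\colon U\to Y$ and a simple normal crossing divisor $B\subseteq Y$ such that $f^*D$ is reduced for every prime divisor $D\not\subseteq B$. Let $r$ be the relative dimension of $f$, and let $\omega_X$, $\omega_Y$ be K\"ahler forms.

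The assumptions persist if we replace $\Gamma$ by a higher model and $\Delta_\Gamma$ by its crepant pullback. So we may suppose that there is a diagram
\[
\begin{tikzcd}[column sep=large]
\Gamma\ar[r,"\mu"]\ar[dr,"\varphi"']\ar[rr,bend left,"\pi"]&U\ar[r,"e"]\ar[d,"f"]&X\\
&Y&
\end{tikzcd}
\]
where $\mu$ is a sequence of blowups with centers over a subset of codimension at least two in $U$, and where $\operatorname{Supp}\Delta_\Gamma\cup\operatorname{Exc}(\mu)$ is a simple normal crossing divisor. Let $\cH$ be the foliation induced by $\varphi$, and $\cG$ the foliation of Lemma \ref{lem:psef}.

We fix a smooth form $\beta$ in the nef class $-(K_{\cF_\Gamma}+\Delta_\Gamma)$, and a closed positive current $T$ in $c_1(K_\cG)$. By \eqref{eq:canonical}, the line bundle $-K_\cH$ has a singular metric $\nu$ with curvature
\begin{equation}\label{eq:nu}
\beta+[\Delta_\Gamma+R]+\varphi^*T .
\end{equation}
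We view $\nu$ as a singular volume form on the leaves of $\cH$. Let $X^*\subseteq X$ be a big open subset over which $\pi$ is an isomorphism and $\cH$ is regular. We identify it with its preimage in $\Gamma$. Since $\Delta\geqslant0$ and $f$ is equidimensional, $\Delta_\Gamma+R$ is effective on $X^*$.

Let $Y^\circ\subseteq Y\setminus B$ be a dense Zariski open subset, with preimages $U^\circ$ and $\Gamma^\circ$. We will shrink it when necessary. We assume that over $Y^\circ$ the foliation $\cG$ is regular, $\varphi$ is smooth, and the above divisor has relative simple normal crossings. We also assume, for $y\in Y^\circ$, that $\Gamma_y$ meets $X^*$, that $U_y$ is normal, and that $\Gamma_y\to U_y$ is a resolution which contracts $\operatorname{Exc}(\mu)\cap\Gamma_y$. If the potentials of $T$ are finite at $y$, then $\nu$ restricts to a measure $\nu_y$ on $\Gamma_y$. It is locally comparable to $\prod|z_i|^{-2b_i}|dz|^2$, where the $b_i<1$ are the coefficients of $\Delta_\Gamma$.

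\begin{lemma}\label{lem:bound}
Let $X_0\subseteq X$ be open, $j\geqslant1$, and $w$ a holomorphic section of $jK_\cH$ on $X_0\cap X^*$. Then the function $|w|^2/\nu^j$ is bounded over every compact subset of $X_0$. In particular, there is a constant $c>0$, independent of $y$, such that
\begin{equation}\label{eq:lower}
\nu_y\geqslant c\,\pi^*\omega_X^r|_{\Gamma_y}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $X_0$ is connected and $w\neq0$. The function $u=\frac1j\log(|w|^2/\nu^j)$ satisfies $dd^cu\geqslant\beta$ on $X_0\cap X^*$. The class $\pi^*\omega_X$ is big, so there are a quasi-psh function $\chi$ on $\Gamma$ and a K\"ahler form $\omega_\Gamma$ with $\pi^*\omega_X+dd^c\chi\geqslant\omega_\Gamma$. By nefness, there are smooth functions $\chi_\varepsilon$ with $\beta+dd^c\chi_\varepsilon\geqslant-\varepsilon\omega_\Gamma$. Then
\[dd^c(u+\chi_\varepsilon+\varepsilon\chi)\geqslant-\varepsilon\omega_X\quad\text{on }X_0\cap X^*.\]
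Since $X$ is normal, $u+\varepsilon\chi$ is bounded above over compact subsets of $X_0$. It therefore extends to a quasi-psh function on $\pi^{-1}(X_0)$, with $dd^c(u+\varepsilon\chi)\geqslant\beta-\varepsilon\pi^*\omega_X$. Letting $\varepsilon\to0$, we find that $u$ extends to a quasi-psh function on $\pi^{-1}(X_0)$. This is the first assertion.

To get \eqref{eq:lower}, apply it to the forms $dx_{i_1}\wedge\dots\wedge dx_{i_r}$, where the $x_i$ are the coordinates of a local embedding of $X$.
\end{proof}

When $X$ is projective and $K_\cH$ is $\QQ$-Cartier on $X$, the next lemma corresponds to the effectivity of the boundary on the family of leaves (see \cite{AD13}, \cite{Dru17}). Here we deduce it from Lemma \ref{lem:bound} by means of Wronskians.

\begin{lemma}\label{lem:effective}
On $\Gamma^\circ$, the divisor $C=\lceil-\Delta_\Gamma\rceil$ is effective and $\mu$-exceptional. The varieties $U^\circ$ and $U_y$, for $y\in Y^\circ$, have rational singularities, and $H^i(U_y,\cO)=0$ for $i>0$.
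\end{lemma}

\begin{proof}
The divisor $C$ is effective because the coefficients of $\Delta_\Gamma$ are $<1$ on $\Gamma^\circ$. Let $D$ be a component of $\Delta_\Gamma$ which dominates $Y$ and is not $\mu$-exceptional. We must show that its coefficient $b$ is nonnegative.

Take $y\in Y^\circ$ at which the potentials of $T$ are finite, and a general point $p\in D\cap\Gamma_y$. Then $\Gamma_y\to U_y$ is a local isomorphism at $p$, and $U_y$ is the normalization of $e(U_y)$. Let $\delta$ be a universal denominator for the germ of $e(U_y)$ at $x=\pi(p)$. Thus $\delta$ is a nonzero element of $\cO_{\Gamma_y,p}$, and all its multiples are pullbacks of elements of $\cO_{X,x}$. Let $z_1,\dots,z_r$ be coordinates on $\Gamma_y$ at $p$. For $l\geqslant1$, choose germs $g_I\in\cO_{X,x}$ which pull back to $\delta z^I$, for all multi-indices with $|I|\leqslant l$.

The bundle of $l$-jets of functions along the leaves of $\cH$ has rank $n_l=\binom{l+r}{r}$ and determinant $j_lK_\cH$, where $j_l=\binom{l+r}{r+1}$. So the determinant of the jets of the $g_I$ is a section $w$ of $j_lK_\cH$ on $X_0\cap X^*$, for a neighborhood $X_0$ of $x$. On $\Gamma_y$ near $p$ we have
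\[w=\det\big(\partial^J(\delta z^I)\big)_{I,J}\,(dz)^{j_l}=c_l\,\delta^{n_l}(dz)^{j_l},\qquad c_l\in\CC^*.\]
Lemma \ref{lem:bound} gives $n_l\ord_D\delta+j_lb\geqslant0$. Since $n_l/j_l=(r+1)/l$ tends to zero, $b\geqslant0$.

On $\Gamma^\circ$, the class $-(K_\Gamma+\Delta_\Gamma)$ is $\mu$-nef. The relative Kawamata--Viehweg theorem (see \cite{Fuj22} for the analytic setting) gives $R^i\mu_*\cO(C)=0$ for $i>0$, and we have $\mu_*\cO(C)=\cO$. As in the proof of \cite[Theorem 5.22]{KM98}, this implies that $U^\circ$ has rational singularities. The same argument applies to $U_y$. The last assertion follows since $\Gamma_y$ is rationally connected.
\end{proof}

Finally we construct a relative polarization, following the idea of the projectivity criterion of Claudon and H\"oring \cite{ClH24}.

\begin{lemma}\label{lem:polarization}
After shrinking $Y^\circ$, there is a line bundle $L$ on $\Gamma$ such that
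\begin{enumerate}
\item $L$ is the sum of a $\varphi$-very ample line bundle and an effective $\mu$-exceptional divisor;
\item $L|_{\Gamma^\circ}$ is the pullback of an $f$-very ample line bundle on $U^\circ$, still denoted by $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in H^2(U,\RR)$ be a K\"ahler class, and $E$ an effective $\mu$-exceptional $\QQ$-divisor such that $\mu^*\alpha-E$ is K\"ahler. Fix $y_0\in Y^\circ$. Since $H^1(U_{y_0},\cO)=H^2(U_{y_0},\cO)=0$, the space of $(1,1)$-classes with local potentials on $U_{y_0}$ is $H^2(U_{y_0},\RR)$. Hence a class $\lambda\in H^2(U,\QQ)$ close enough to $\alpha$ is K\"ahler on $U_{y_0}$.

The general fibers of $\varphi$ are rationally connected, so every holomorphic $2$-form on $\Gamma$ comes from $Y$. Thus $\mu^*\lambda=\kappa+\varphi^*\zeta$, where $\kappa$ is the $(1,1)$-part. We may assume that $\kappa-E$ is K\"ahler. Set
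\[\xi=\frac{\varphi_*(\mu^*\lambda^{r+1})}{(r+1)\,\lambda^r\cdot U_{y_0}}\in H^2(Y,\QQ).\]
By the projection formula, $\xi-\zeta$ has type $(1,1)$. So a positive multiple $a(\lambda-f^*\xi)$ comes from an integral class on $U$ whose pullback is the Chern class of a line bundle $L$ on $\Gamma$. Moreover $L-aE$ is $\varphi$-ample.

Over a small open subset of $U^\circ$, the Chern class of $L$ vanishes and $R^1\mu_*\cO=0$. By the exponential sequence, $L$ descends to $U^\circ$. Rationality of the singularities also shows that $H^2(U_{y_0},\RR)$ injects into $H^2(\Gamma_{y_0},\RR)$. So $L$ has class $a\lambda$ on $U_{y_0}$, and is ample there. It remains to take a multiple of $L$ and to shrink $Y^\circ$.
\end{proof}

\section{Direct images on an orbifold base}\label{sec:direct}

We keep the notation of Section \ref{sec:leaves} and assume $\dim Y>0$. Kawamata's covering trick is not available on $Y$, so we remove the multiple fibers with an orbifold structure.

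Let $k$ be a common multiple of the coefficients of $f^*B$. Let $\cY$ be the compact K\"ahler orbifold with underlying space $Y$ and order $k$ along $B$. Where $B=\{y_1\cdots y_l=0\}$, its chart is a polydisc $\wh Y$, which maps to $Y$ by raising the first $l$ coordinates to the power $k$. We denote by $\wh f\colon\wh U\to\wh Y$ the normalization of $U\times_Y\wh Y$. By Abhyankar's lemma, $\wh f^*D$ is reduced for every prime divisor $D\subseteq\wh Y$. The goal of this section is the following proposition.

\begin{prop}\label{prop:orbifold}
There are an admissible flat bundle $\cE$ on $\cY$ with fiber $Q_1$, and a nondegenerate monodromy-invariant subvariety $F\subseteq\PP(Q_1)$, with the following property. The spaces $\wh U$ are isomorphic over $\wh Y$, compatibly with changes of charts, to the flat subbundle of $\PP(\cE)$ with fiber $F$.
\end{prop}

If $r=0$, then $U=Y$ and there is nothing to prove, so we assume $r>0$. Let $U^*\subseteq U$ be the big open subset over which $\mu$ is an isomorphism, and $\wh U^*$ its preimage in $\wh U$. We call a point of $\wh U^*$ \emph{good} if, at this point, $\wh U$ is smooth, $\wh f$ is a submersion, and the fiber of $\wh f$ is immersed in $X$. The morphism $\wh f$ is equidimensional with reduced fibers in codimension one, and its fibers are finite over $X$. Hence the general point of every vertical prime divisor of $\wh U$ is good. In coordinates $(y,z)$ near a good point, \eqref{eq:lower} gives
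\begin{equation}\label{eq:good}
\nu_y\geqslant c'\,|dz|^2,\qquad\text{with $c'>0$ independent of $y$.}
\end{equation}

For $p\geqslant0$, let $\cE_p$ be the sheaf on $\cY$ whose sections over $W\subseteq\wh Y$ are the sections of $pL$ on $\wh U^*\cap\wh f^{-1}(W)$. It is the direct image of the reflexive pullback of $\mu_*(pL)$, so it is coherent. It is reflexive because $\wh f$ is equidimensional. Let $n_p$ be its rank. The line bundle $(\det\cE_p)^{\otimes k}$ descends to $Y$, so we can regard $c_1(\cE_p)$ as a class on $Y$.

For a smooth closed real $(1,1)$-form $\gamma$ on $Y$, we write $L\succeq\gamma$ if, for every $\varepsilon>0$, the bundle $L|_{U^*}$ has a singular metric with curvature $\geqslant f^*(\gamma-\varepsilon\omega_Y)$. This depends only on the class of $\gamma$. By Lemma \ref{lem:polarization}(2) and normality, such a metric extends to $U^\circ$, hence to $\Gamma^\circ$, with the same curvature bound.

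We will use the following theorem of Berndtsson--P\u aun \cite[Theorem 3.5 and Corollary 4.2]{BP08}; see also \cite{PT18}.

\begin{thm}\label{thm:BP}
Let $W\to S$ be a smooth projective fibration of complex manifolds, $m\geqslant1$, and $(P,h)$ a line bundle on $W$ with a singular metric of semipositive curvature. Assume that $h^0(W_s,mK_{W_s}+P)$ is a positive constant, and that $h^{1/m}$ is locally integrable on almost every fiber. Then $mK_{W/S}+P$ has a psh weight, given on almost every fiber by
\[x\mapsto\log\sup\Big\{|u(x)|^2\ \Big|\ u\in H^0(W_s,mK_{W_s}+P),\ \int_{W_s}|u|^{2/m}h^{1/m}\leqslant1\Big\}.\]
If $m=1$, the $L^2$ metric on the direct image of $K_{W/S}+P$ has curvature $\succeq0$.
\end{thm}

If the curvature of $h$ is only bounded below by the pullback of a closed form on $S$, then both conclusions hold with this lower bound, as one sees by subtracting a local potential.

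The next lemma follows the scheme of \cite{Cao19} and \cite{CH19}, including Viehweg's fiber product trick. Thanks to \eqref{eq:good}, no exceptional correction term appears.

\begin{lemma}\label{lem:positivity}
Let $p\geqslant1$.
\begin{enumerate}
\item If $L\succeq\gamma$, then $\cE_p\succeq p\gamma$.
\item We have $L\succeq\frac1{pn_p}c_1(\cE_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $L$ by $pL$, we assume that $p=1$, and write $\cE=\cE_1$ and $n=n_1$. We shrink $Y^\circ$ so that $h^0(U_y,L)=n$ on it. By Lemma \ref{lem:effective}, multiplication by a power of the canonical section $s_C$ identifies $H^0(U_y,L)$ with $H^0(\Gamma_y,L+mC)$ for all $m\geqslant0$. Set $\gamma_\varepsilon=\gamma-\varepsilon\omega_Y$. By Lemma \ref{lem:polarization}(1), $L$ has a weight $\psi_0$ on $\Gamma$ with $dd^c\psi_0\geqslant\omega_\Gamma-c\,\varphi^*\omega_Y$, for some K\"ahler form $\omega_\Gamma$ and some constant $c$.

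\smallskip
\emph{Step 1: regularization.} Assume that $L\succeq\gamma$ and fix $\varepsilon>0$. Taking a convex combination with $\psi_0$, we obtain a weight $\psi$ on $U^*\cup\Gamma^\circ$ and a number $t>0$ such that
\[dd^c\psi\geqslant\varphi^*\gamma_\varepsilon+t\omega_\Gamma .\]
The coefficients of $C+\Delta_\Gamma$ lie in $[0,1)$. By Skoda's integrability theorem and H\"older's inequality, there is an integer $m$ such that $e^{-\psi/m}|s_{C+\Delta_\Gamma}|^{-2}$ is locally integrable near one chosen fiber. Its non-integrability locus in $\Gamma^\circ$ is analytic, and $\varphi$ is proper. By Fubini's theorem, it is thus locally integrable on almost every fiber.

By nefness, there is a smooth function $\chi$ on $\Gamma$ with $m(\beta+dd^c\chi)\geqslant-t\omega_\Gamma$. Set $\nu'=e^{-\chi}\nu$. By \eqref{eq:nu}, the metric $(|s_C|^{-2}\nu')^me^{-\psi}$ on $m(C-K_{\Gamma/Y})+L$ has curvature $\geqslant\varphi^*\gamma_\varepsilon$ on $\Gamma^\circ$. Theorem \ref{thm:BP} shows that
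\[\psi_m(x)=\log\sup\Big\{|u(x)|^2\ \Big|\ u\in H^0(U_y,L),\ \int_{\Gamma_y}|u|^{2/m}e^{-\psi/m}\nu'_y\leqslant1\Big\},\]
where $y=\varphi(x)$, is a weight on $L$ with $dd^c\psi_m\geqslant\varphi^*\gamma_\varepsilon$ on $\Gamma^\circ\setminus C$. As $C$ is $\mu$-exceptional, this holds on $\Gamma^\circ$. Since $L$ is globally generated on $U_y$, the weight $\psi_m$ is locally bounded on almost every fiber. By \eqref{eq:good} and the mean value inequality for $|u|^{2/m}$, it is bounded above near every good point of $\wh U$.

\smallskip
\emph{Step 2: proof of (1).} We apply Theorem \ref{thm:BP} with exponent one to the line bundle $C-K_{\Gamma/Y}+L$. It shows that the metric
\[\|u\|_y^2=\int_{\Gamma_y}|u|^2e^{-\frac{m-1}m\psi_m-\frac1m\psi}\,\nu'_y\]
on $\cE|_{Y^\circ}$ has curvature $\succeq\gamma_\varepsilon$. To extend it to $\cY$, it suffices to bound the dual metric near a general point of each prime divisor $D$ of a chart $\wh Y$.

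Let $\sigma$ be a local section of $\wh f$ through a good point. The weights $\psi$ and $\psi_m$ are bounded above near this point. So \eqref{eq:good} and the mean value inequality give $|u(\sigma(y))|\leqslant c''\|u\|_y$. In other words, evaluation along $\sigma$ is a local section of $\cE^*$ with bounded norm. Since $\wh f^*D$ is reduced, a section of $\cE$ which vanishes at the good points over $D$ is divisible by the equation of $D$. These evaluations therefore generate $\cE^*$ at a general point of $D$. This proves (1).

\smallskip
\emph{Step 3: proof of (2).} Equip $\det\cE$ with a smooth metric coming from $Y$, and denote its curvature by $n\gamma$. Let $\Gamma^{(n)}$ be the $n$-fold fiber product of $\Gamma^\circ$ over $Y^\circ$, with projections $\mathrm{pr}_j$. For a local frame $u_1,\dots,u_n$ of $\cE$, the expression
\[\Phi(x_1,\dots,x_n)=\log\frac{|\det(u_i(x_j))|^2}{\|u_1\wedge\dots\wedge u_n\|^2}\]
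does not depend on the frame. It is a weight on $\sum\mathrm{pr}_j^*L$ whose curvature is at least the pullback of $n\gamma$. For $t>0$ small, $\Psi=(1-t)\Phi+t\sum\mathrm{pr}_j^*\psi_0$ has curvature at least $n\gamma_\varepsilon+t\sum\mathrm{pr}_j^*\omega_\Gamma$. It is bounded above near $(x,\dots,x)$ whenever $x\in\wh U$ is a good point over the locally free locus of $\cE$.

We now repeat Step 1 on $\Gamma^{(n)}$, with the weight $\Psi$, the product measure, and the divisor $\sum\mathrm{pr}_j^*C$. We obtain a weight $\Psi_m$ with curvature at least $n\gamma_\varepsilon$ away from this divisor. It is locally bounded on almost every fiber, and bounded above near the points $(x,\dots,x)$ just described. So the restriction of $\frac1n\Psi_m$ to the diagonal is not identically $-\infty$. It is a weight on $L|_{U^*\cap U^\circ}$ with curvature $\geqslant f^*\gamma_\varepsilon$, and its pullback to $\wh U$ is bounded above near the general point of every vertical divisor. It therefore extends to $U^*$, and $L\succeq\gamma$.
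\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbifold}]
Set $\gamma_p=\frac1{pn_p}c_1(\cE_p)$. By Lemma \ref{lem:positivity}, $\cE_{p'}\succeq p'\gamma_p$ for all $p,p'\geqslant1$. Taking determinants, we see that $\gamma_{p'}-\gamma_p$ is pseudoeffective. By symmetry all the $\gamma_p$ are equal. We replace $L$ by $kn_1L-\varphi^*\big((\det\cE_1)^{\otimes k}\big)$, which still satisfies Lemma \ref{lem:polarization}. Then $c_1(\cE_p)=0$ and $\cE_p\succeq0$ for all $p$.

By Theorem \ref{thm:flat} and Lemma \ref{lem:admissible}, the $\cE_p$ are admissible flat bundles, and the products $\cE_p\otimes\cE_{p'}\to\cE_{p+p'}$ are parallel. On a chart we thus have $\bigoplus\cE_p=Q\otimes\cO_{\wh Y}$, where $Q=\bigoplus Q_p$ is the graded algebra of parallel sections. It is the section ring of $(U_y,L)$ for very general $y$. Replacing $L$ by a multiple, we assume that $Q$ is generated by $Q_1$. We set $\cE=\cE_1$ and $F=\operatorname{Proj}Q\subseteq\PP(Q_1)$.

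The sections of $L$ define a meromorphic map $\iota\colon\wh U\dashrightarrow\wh Y\times F$, compatible with changes of charts. It is an isomorphism over $Y^\circ$. By Lemma \ref{lem:polarization}(1), it is holomorphic with discrete fibers on $\wh U^*$. Since $F$ is normal, $\iota|_{\wh U^*}$ is an open immersion by Zariski's main theorem.

Through $\iota$, the coordinate vector fields of $\wh Y$ lift to commuting vector fields on $\wh U^*$. These extend to the normal variety $\wh U$. Vector fields on complex spaces have local flows \cite{Kau65}, and $\wh f$ is proper. So the flows give an isomorphism $\wh Y\times\wh U_y\cong\wh U$, for any chosen point $y$ over $Y^\circ$. In this trivialization $\iota$ equals $\mathrm{id}\times\iota_y$ near $\wh U_y$, hence everywhere. Thus $\iota$ is an isomorphism.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first deduce Theorem \ref{thm:main} and its corollaries from Theorem \ref{thm:key}.

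\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). By Lemma \ref{lem:converse} and \eqref{eq:hurwitz}, (3) implies (1).

Assume (2), and apply Theorem \ref{thm:key} to the crepant pullback of $(\cF,\Delta)$ to a resolution. Locally over $V$, the pullback of $K_\cF+\Delta$ is the exterior sum of $K_\cG$ and $K_F+\Delta_F$ on $V\times F$. Restricting to general slices, we see that both are $\QQ$-Cartier. The divisors on a functorial log resolution of $(F,\Delta_F)$ give divisors over $X'$ which dominate $V$ and have the same discrepancies. So $(F,\Delta_F)$ is klt, by (2) and \eqref{eq:hurwitz}.

Let $\tau$ be a projective resolution of $V$. We have $K_{\tau^{-1}\cG}=\tau^*K_\cG+E_1\equiv E_2$, where $E_1$ and $E_2$ are exceptional and $E_2\geqslant0$. The negativity lemma gives $E_1=E_2$. Thus $K_\cG\equiv0$, and $\cG$ is canonical.

Finally, suppose that $X$ is smooth. Then $q$ is \'etale, and $F$ and $V$ are smooth. The stabilizer in $G$ of a point of $V$ acts freely on $F$. Since $\chi(F,\cO_F)=1$, it is trivial. Hence $G$ acts freely on $V$, and the whole structure descends to $X\to V/G$.
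\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
In case (1), $(\cF,0)$ is klt by definition.

In case (2), let $Z$ be a compact leaf, and $f\colon U\to Y$ a family of leaves of a rational quotient, of relative dimension $r$. If $h$ is a local first integral of $\cF$ near a point of $Z$, then $(f,h\circ e)$ has generic rank $\dim Y$. Its fibers have dimension at least $r$ everywhere, so $h\circ e$ is locally constant on all fibers of $f$. Hence $e^{-1}(Z)\cap U_y$ is open and closed in $U_y$, and some fiber $U_y$ is mapped into $Z$. Every divisor over $X$ which dominates $Y$ therefore has a center meeting the regular locus of $\cF$. Its discrepancy is then nonnegative, and condition (2) of the theorem holds.

In case (3), let $s$ be the rank of $\cF$. Weak regularity means that the map $(\Omega_X^s\otimes\cO(-K_\cF))^{**}\to\cO_X$ is surjective. We argue as in \cite[Section 5]{Dru21}. On a local index one cover of $K_\cF$, which is klt, a generator of the canonical sheaf of the foliation is the restriction of a reflexive $s$-form. This form extends to every resolution by \cite{KS21}. So the foliation is canonical on the cover, and $(\cF,0)$ is klt by \eqref{eq:hurwitz}.
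\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:splitting}]
The fibration is $X\to V/G$ from Theorem \ref{thm:key}. The decomposition of $T_{X'}$ into vertical and horizontal parts is $G$-invariant. It descends since $q$ is quasi-\'etale.
\end{proof}

\begin{example}\label{ex:sharp}
\begin{enumerate}
\item A pencil of lines on $\PP^2$ defines a log canonical foliation with $-K_\cF=\cO(1)$. The blowup of the base point has discrepancy $-1$. Condition (3) of Theorem \ref{thm:main} fails, as $\PP^2$ is simply connected and does not fiber over a curve.
\item Let $C$ be a hyperelliptic curve, and let $X$ be the quotient of $\PP^1\times C$ by an involution which is nontrivial on $\PP^1$ and hyperelliptic on $C$. The foliation induced by the second projection is klt with $-K_\cF$ nef. The fibration has double fibers, so the cover is needed.
\item For $\lambda\notin\QQ$, the vector field $x\partial_x+\lambda y\partial_y$ defines a canonical foliation on $\PP^2$ with trivial canonical class. Its pullback to $F\times\PP^2$, with $F$ a Fano manifold, is singular and has no compact leaf. So Theorem \ref{thm:main} goes beyond \cite{Ou21} already on projective manifolds with $\Delta=0$.
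\item For any normal compact K\"ahler variety $V$, the foliation induced by $\PP^1\times V\to V$ satisfies Theorem \ref{thm:main}. Thus the hypotheses do not force $X$ to be klt.
\end{enumerate}
\end{example}

It remains to prove Theorem \ref{thm:key}. If $Y$ is a point, then $X$ is projective by Lemma \ref{lem:polarization} and we are done. We assume from now on that $d=\dim Y>0$.

\subsection{The quasi-\'etale cover}

Let $\Lambda\subseteq\mathrm{PGL}(Q_1)$ be the monodromy group in Proposition \ref{prop:orbifold}. It is finitely generated and acts faithfully on $F$. By Selberg's lemma, it has a torsion-free normal subgroup $\Lambda'$ of finite index. Set $G=\Lambda/\Lambda'$. Let $\cY'\to\cY$ be the corresponding orbifold cover, $Y'$ its underlying normal variety, and $U'$ the normalization of $U\times_YY'$.

Consider a chart $\wh Y$ with group $I$, and let $K$ be the kernel of $I\to\Lambda$. Since $\Lambda'$ is torsion-free, $K$ is also the preimage of $\Lambda'$. Hence we have locally
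\[Y'=\wh Y/K,\qquad U'=(\wh Y/K)\times F,\qquad U=U'/(I/K).\]
Thus $U'\to Y'$ is locally constant, with monodromy in $\Lambda'$. The group $I/K$ acts faithfully on both factors of $U'$, so it acts freely in codimension one. Therefore $U'\to U$ is quasi-\'etale. Since $U\to X$ is an isomorphism over a big open subset of $X$, the Stein factorization $q\colon X'\to X$ of $U'\to X$ is a quasi-\'etale Galois cover with group $G$. By construction, $G$ preserves the vertical and the horizontal foliations.

The group $K$ acts on $Q_1$ by $k$-th roots of unity. After replacing $L$ by $kL$, it acts trivially, and $\cE$ defines an admissible flat bundle on $Y'$. We now change notation. We replace $(X,\cF,\Delta)$ by its pullback to $X'$, the base $Y$ by a resolution of $Y'$, and $U$ by the pullback of $U'$. The following properties then hold, and they persist on higher models of $Y$.
\begin{enumerate}
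\item[(a)] The fibration $f\colon U\to Y$ is the flat subbundle with fiber $F$ of $\PP(\cE)$, where $\cE$ is admissible. Its monodromy group in $\Aut(F)$ is torsion-free. We write $L=\cO_U(1)$, which is nef.
\item[(b)] The morphism $e\colon U\to X$ is bimeromorphic, and $(e,f)$ is finite.
\item[(c)] We have $e^{-1}\cF=f^{-1}\cG$, with $K_\cG$ pseudoeffective.
\item[(d)] For every resolution $\pi$ of $X$, the class $-(K_{\pi^{-1}\cF}+\pi_*^{-1}\Delta)$ is the sum of a pseudoeffective class and a $\pi$-exceptional $\RR$-divisor.
\end{enumerate}
Property (c) is Lemma \ref{lem:psef}. For (d), we pull back the given nef class to a sufficiently high model, push it forward, and use that $q$ is quasi-\'etale.

Let $\widetilde F\to F$ be the functorial resolution. From now on, $\varphi\colon\Gamma\to Y$ denotes the associated locally constant fibration with fiber $\widetilde F$, and $\pi\colon\Gamma\to X$ the induced resolution. A $\pi_1(Y)$-linearized line bundle on $\widetilde F$ defines a line bundle on $\Gamma$. If $L_0,\dots,L_r$ are $r+1$ line bundles of this kind, then
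\begin{equation}\label{eq:bott}
c_1(L_0)\cdots c_1(L_r)=0\quad\text{in }H^{2r+2}(\Gamma,\RR).
\end{equation}
This is Bott's vanishing theorem. Indeed, patch together local connections pulled back from $\widetilde F$. The resulting curvature forms lie in the ideal generated by $dz_1,\dots,dz_r$, where the $z_i$ are local coordinates on $\widetilde F$, and the $(r+1)$-th power of this ideal is zero.

\subsection{Descent of the fibration}

\begin{lemma}\label{lem:horizontal}
Let $\Sigma$ be a fiber of $e$, and $S=f(\Sigma)$. In every flat trivialization $f^{-1}(Y_0)=Y_0\times F$, the projection to $F$ is locally constant on $\Sigma$, and $e$ is locally constant on $(S\cap Y_0)\times\{p\}$ for every $p\in F$.
\end{lemma}

\begin{proof}
Let $H\subseteq\mathrm{GL}(Q_1)$ be the Zariski closure of the monodromy of $\cE$. By Lemma \ref{lem:effective}, $\operatorname{Pic}F=H^2(F,\mathbb Z)$ and $H^1(F,\RR)=0$. By (b), the class of $e^*\omega_X$ on a fiber $F$ is K\"ahler. It is invariant under the monodromy, hence under $H$. We can thus write it as $\sum a_ic_1(A_i)$, where $a_i>0$, the $A_i$ are $H$-invariant ample line bundles, and $A_0=\cO_F(1)$. After taking multiples, the $A_i$ with $i>0$ are very ample and $H$-linearized. Let $L_i$ be the corresponding line bundles on $U$, so that $L_0=L$.

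The representation $H^0(F,A_i)$ of $H$ is a subquotient of a sum of tensor products of copies of $Q_1$ and $Q_1^*$. So the associated flat bundle on $Y$ has unitary simple factors, and is numerically flat. It follows that $L_i$ is nef. By the Leray spectral sequence,
\begin{equation}\label{eq:decomposition}
[e^*\omega_X]=\sum a_ic_1(L_i)+f^*M\quad\text{for some }M\in H^2(Y,\RR).
\end{equation}
By \eqref{eq:bott} and the projection formula, a positive multiple of $M$ is represented by the fiber integral $\theta=\varphi_*(\pi^*\omega_X^{r+1})$. This is a smooth semipositive $(1,1)$-form.

Let $j\colon\Sigma'\to U$ be a resolution of an irreducible component of $\Sigma$. The pullback of \eqref{eq:decomposition} to $\Sigma'$ writes zero as a sum of nef classes. Hence $c_1(j^*L)=0$, and $j^*f^*\theta=0$ as a form. By Lemma \ref{lem:admissible}, the surjection $j^*f^*\cE\to j^*L$ is parallel. This means that $j$ is horizontal, which proves the first assertion.

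Let $S_1$ be an irreducible component of $S$. We have just seen that $\theta$ vanishes on its smooth locus. The morphism $\pi$ has rank $r$ at the general point of each fiber of $\varphi$. If it had generic rank $>r$ on $\varphi^{-1}(S_1)$, then $\theta$ would be positive on some tangent vector to $S_1$. Therefore $e$ has generic rank $r$ on $f^{-1}(S_1)$, and the fibers of $e|_{f^{-1}(S_1)}$ have dimension at least $\dim S_1$ at every point. By the first assertion they are horizontal. Over the smooth locus of $S_1$, they must then be locally of the form $S_1\times\{p\}$. The second assertion follows by continuity.
\end{proof}

\begin{lemma}\label{lem:descent}
There are a bimeromorphic morphism $\tau\colon Y\to V$ onto a normal compact K\"ahler variety, and a locally constant fibration $g\colon X\to V$ with fiber $F$, whose pullback under $\tau$ is $f$ with its flat structure.
\end{lemma}

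\begin{proof}
For $x\in X$, the fiber $e^{-1}(x)$ and its image $S_x\subseteq Y$ are connected, as $X$ is normal. By Lemma \ref{lem:horizontal}, parallel transport along paths in $S_x$ commutes with $e$. In particular $e(U_y)$ is independent of $y\in S_x$. So the sets $S_x$ are the classes of the closed equivalence relation $e(U_y)=e(U_{y'})$. Let $\tau\colon Y\to V$ be the quotient, and endow $V$ with the sheaf $\tau_*\cO_Y$.

The monodromy along a loop in $S_x$ based at $y$ is an automorphism of $U_y$ over $X$. Since $U_y\to X$ is finite, it has finite order, and so it is trivial by (a). There is thus a flat trivialization $f^{-1}(Y_0)=Y_0\times F$ over a neighborhood $Y_0$ of $S_x$. In it, $e^{-1}(x)=S_x\times\{p\}$ for some $p\in F$.

The map $s\colon Y_0\to X$, $y\mapsto e(y,p)$, has the compact fiber $S_x$. After shrinking $Y_0$, it is proper over a neighborhood of $x$. A nonempty fiber $s^{-1}(x')$ is a compact subset of $S_{x'}$, and it is open in $S_{x'}$ by Lemma \ref{lem:horizontal}. So it equals $S_{x'}$. Thus $Y_0$ is a union of classes, and $V_0=\tau(Y_0)$ is the Stein factorization of $s$. This shows that $V$ is a normal compact variety.

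The proper morphisms
\[e\colon Y_0\times F\to e(Y_0\times F)\quad\text{and}\quad\tau\times\mathrm{id}\colon Y_0\times F\to V_0\times F\]
have the same fibers, and both push the structure sheaf forward to the structure sheaf. Hence the open subset $e(Y_0\times F)$ of $X$ is isomorphic to $V_0\times F$. These isomorphisms define $g$, and their transition maps are locally constant. The morphism $\tau$ is bimeromorphic because $e$ is. Finally, a normal variety which is the image of a compact K\"ahler variety under an open morphism is K\"ahler by \cite{Var89}. So $V$ is K\"ahler.
\end{proof}

\subsection{The boundary and the foliation on the base}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The group $G$ preserves the vertical and horizontal foliations of the fibration $g$ of Lemma \ref{lem:descent}. This gives item (1). We still have to prove item (2), and to show that $\Delta$ is locally constant.

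Let $\omega_V$ be a K\"ahler form on $V$. For a real $(1,1)$-class $\alpha$ on $\Gamma$, set
\[\deg\alpha=\alpha\cdot L^r\cdot(\varphi^*\tau^*\omega_V)^{d-1}.\]
This is nonnegative on pseudoeffective classes. By \eqref{eq:bott}, $\deg K_{\Gamma/Y}=0$. A $\pi$-exceptional prime divisor either is the pullback of a $\tau$-exceptional divisor, or comes from a monodromy-invariant divisor on $\widetilde F$. It has degree zero in both cases, by the projection formula and by \eqref{eq:bott} respectively. Since $K_{\pi^{-1}\cF}=K_{\Gamma/Y}+\varphi^*K_\cG$, property (d) yields
\[\deg\varphi^*K_\cG+\deg\pi_*^{-1}\Delta\leqslant0 .\]
Both terms are nonnegative by (c), so both vanish.

In particular $K_\cG\cdot\tau^*\omega_V^{d-1}=0$. A closed positive current in $c_1(K_\cG)$ is then supported on the exceptional locus of $\tau$, so it is an effective exceptional $\RR$-divisor. As $Y$ can be chosen to dominate any given resolution of $V$, this proves item (2).

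Let $D\subseteq U$ be the strict transform of a component of $\Delta$. We have shown that
\[D\cdot L^r\cdot(f^*\tau^*\omega_V)^{d-1}=0 .\]
This number is positive for the preimage of a divisor of $Y$ which is not $\tau$-exceptional. Hence $D$ dominates $Y$. The class $\tau^*\omega_V$ is big, so $c\,\tau^*\omega_V-\omega_Y$ is pseudoeffective for large $c$, and so is its pullback to a resolution of $D$. Replacing the nef factors one at a time, we get $D\cdot L^r\cdot f^*\omega_Y^{d-1}=0$. The pseudoeffective class $f_*(D\cdot L^r)$ is therefore zero.

We conclude with Chow forms. Let $P$ be the $r$-fold fiber product over $Y$ of the bundle of hyperplanes in $\PP(\cE)$, with tautological classes $h_1,\dots,h_r$. The incidence variety in $D\times_YP$ has class $\prod(L+h_i)$. Its direct image in $P$ is an effective divisor of class
\[\delta\sum h_i+f_*(D\cdot L^r)=\delta\sum h_i,\]
where $\delta$ is the degree of the general fiber $D_y$. This divisor is thus defined by a section of $(\operatorname{Sym}^\delta\cE^*)^{\otimes r}\otimes N$, where $N$ is a line bundle on $Y$ with $c_1(N)=0$. The value of the section at a general point $y$ is the Chow form of $D_y$. Since $N$ is unitary flat, Lemma \ref{lem:admissible} shows that the section is parallel. So $D_y$ is independent of $y$ in flat trivializations. Hence $g\colon(X,\Delta)\to V$ is locally constant, and the theorem is proved.
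\end{proof}

\end{document}
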